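# The Fredholm alternative for time-periodic hyperbolic systems: exact criteria and examples of nonzero index

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study time-periodic boundary value problems for linear first-order hyperbolic systems on an interval, with coefficients that may depend on time and need only be bounded and measurable in space. We show that the problem is Fredholm if and only if an explicit operator on the boundary is Fredholm, and that the indices agree. For time-independent speeds, and for 2×2 systems with reflection, the index is zero. For autonomous systems and for 2×2 systems we obtain explicit necessary and sufficient non-resonance conditions. This answers the two questions left open by Kmit and Recke in 2006. We then show that the index-zero assertion is false in general: every integer is the index of a strictly hyperbolic problem with real-analytic coefficients. The construction uses the isolated Hecke eigenvalue of the Dedekind eta function.

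## 1. Introduction

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $\Omega=(0,1)\times\mathbb T$. Other periods are obtained by rescaling. We consider

$$\partial_tu+a(x,t)\partial_xu+b(x,t)u=f\ \text{ in }\Omega,\qquad P(t)u(0,t)+Q(t)u(1,t)=0.\tag{1}$$

Here $a=\operatorname{diag}(a_1,\dots,a_n)$ is real, and $b,P,Q$ are complex $n\times n$ matrices. The boundary conditions include the *reflection conditions* for $u=(u^+,u^-)$:

$$u^+(0,t)=r_0(t)u^-(0,t),\qquad u^-(1,t)=r_1(t)u^+(1,t).\tag{2}$$

### 1.1 Known results

Kmit and Recke [KR1, Theorem 1] treat autonomous 2×2 systems with $a=\operatorname{diag}(1,-1)$ and conditions (2). They assume $b_{12},b_{21}\in BV$ and $|r_0r_1|\ne\exp\int_0^1(b_{11}+b_{22})\,dx$. In the spaces $V^\gamma,W^\gamma$ defined below, for $\gamma\ge1$, they prove that:

1. the decoupled problem is an isomorphism;
2. the full problem is Fredholm of index zero;
3. its range is the annihilator of the adjoint kernel.

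They ask whether $BV$ can be replaced by $L^\infty$, and what happens for time-dependent coefficients.

The strongest later results that I know of are the following.

* For autonomous $n\times n$ systems, [KR2] proves that the determinant condition (4) below is sufficient for the Fredholm property with index zero, provided $a_kb_{jk}=c_{jk}(a_j-a_k)$ with $c_{jk}\in BV$.
* For time-dependent $C^1$ coefficients with $b_{jk}=\tilde b_{jk}(a_k-a_j)$ and $\tilde b_{jk}\in C^1$, [KR3] and Kmit–Klyuchnyk [KK] prove the Fredholm alternative in spaces of continuous functions, under contraction-type conditions. For 2×2 systems, [KK] obtains the condition $|w(t)|\ne1$ for all $t$, with $w$ as in Theorem 2(c).
* The recent paper [KR4] gives sufficient non-resonance conditions for higher regularity of solutions.

In all these Fredholm theorems the coupling coefficients have some regularity, the decoupled problem is invertible, and the index is zero.

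### 1.2 Setting

Fix $\gamma\in\mathbb R$. Throughout we assume:

* $a,a^{-1},\partial_ta,b,P,Q$ are bounded and measurable, and $PP^*+QQ^*\ge cI$ for some $c>0$.
* If $\gamma\ne0$, the data are *smooth in time*: every $t$-derivative of $a,b,P,Q$ is bounded.

No regularity in $x$ is assumed. Autonomous $L^\infty$ data are smooth in time.

Put $\mu=a^{-1}$, $B=a^{-1}b$, $H^\gamma=H^\gamma(\mathbb T;\mathbb C^n)$, and

$$W^\gamma=L^2(0,1;H^\gamma),\qquad X^\gamma=\{u\in W^\gamma:(\partial_x+\mu\partial_t)u\in W^\gamma\}.$$

The space $X^\gamma$ carries the graph norm, and $\mu\partial_tu$ means $\partial_t(\mu u)-(\partial_t\mu)u$. By Lemma 5, elements of $X^\gamma$ have traces in $H^\gamma$. Let $V^\gamma\subset X^\gamma$ be the subspace satisfying the boundary conditions. Problem (1) corresponds to the operator

$$L_\gamma:V^\gamma\to W^\gamma,\qquad L_\gamma u=Lu:=a(\partial_x+\mu\partial_t+B)u.$$

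For $\gamma\ge1$ these are the spaces of [KR1, KR2].

Define the characteristics by $\partial_x\tau_j=\mu_j(x,\tau_j)$, $\tau_j(0,t)=t$, and set

$$c_j(x,t)=\exp\Big(-\int_0^xB_{jj}(y,\tau_j(y,t))\,dy\Big),\quad \sigma_j=\tau_j(1,\cdot)^{-1},\quad w_j(t)=c_j(1,\sigma_j(t)).$$

The $\sigma_j$ are orientation-preserving bi-Lipschitz homeomorphisms of $\mathbb T$. Write $C_\sigma\phi=\phi\circ\sigma$. The *boundary operator* is

$$D_\gamma=P+Q\operatorname{diag}\big(w_j(\sigma_j')^\gamma C_{\sigma_j}\big)\quad\text{on }L^2(\mathbb T;\mathbb C^n).\tag{3}$$

Examples in [KR2, KR3] show that the coupling must be restricted where speeds coincide. We use the following condition, for all $j\ne k$:

$$\lim_{\varepsilon\to0}\ \operatorname*{ess\,sup}_t\int_0^1\big(|b_{jk}|\,\mathbf 1_{\{|\mu_j-\mu_k|<\varepsilon\}}\big)(x,\tau_j(x,t))\,dx=0.\tag{C}$$

Condition (C) holds if $|b_{jk}|\le C|a_j-a_k|$. It therefore holds in all the Fredholm theorems quoted above, and for *every* bounded $b$ if the speeds are uniformly separated. It also holds if $a$ is independent of $t$ and $b_{jk}=0$ a.e. on $\{a_j=a_k\}$.

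### 1.3 New results

**Theorem 1 (reduction to the boundary).** *Assume (C). Then $L_\gamma$ is Fredholm if and only if $D_\gamma$ is Fredholm, and in that case $\operatorname{ind}L_\gamma=\operatorname{ind}D_\gamma$.*

*The range of $L_\gamma$ then consists of those $f$ with $\iint\langle a^{-1}f,\psi\rangle=0$ for all solutions $\psi\in X^{-\gamma}$ of the adjoint problem*

$$-\partial_x\psi-\partial_t(\mu\psi)+B^*\psi=0,\qquad(\psi(0),\psi(1))\in\{(-P^*\chi,Q^*\chi):\chi\in H^{-\gamma}\}.$$

**Theorem 2 (exact criteria).** *Assume (C).*

**(a)** *If $\sigma_1,\dots,\sigma_n$ generate an amenable group, then $L_\gamma$ is Fredholm if and only if $D_\gamma$ is invertible, and its index is then zero.*

*This applies whenever $a$ is independent of $t$. If in that case the data are smooth in time and one $L_\gamma$ is Fredholm, then all are, and the kernel and adjoint kernel do not depend on $\gamma$.*

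**(b)** *Suppose $a$, the $b_{jj}$, $P$ and $Q$ are independent of $t$. Put $\alpha_j=\int_0^1\mu_j\,dx$ and $\beta_j=\int_0^1B_{jj}\,dx$. Then $L_\gamma$ is Fredholm if and only if*

$$\inf_{s\in\mathbb Z}\big|\det\big(P+Q\operatorname{diag}(e^{-is\alpha_j-\beta_j})\big)\big|>0.\tag{4}$$

**(c)** *Let $n=2$, with conditions (2). All data may depend on $t$. Put*

$$\sigma=\sigma_1\circ\sigma_2^{-1},\qquad w=\Big(\frac{r_1w_1\,(r_0\circ\sigma_1)}{w_2}\Big)\circ\sigma_2^{-1},\qquad\rho=|w|(\sigma')^{\gamma-1/2},$$

*and write $g^{[N]}=\prod_{i=0}^{N-1}g\circ\sigma^i$. Let $F$ be the set of periodic points of $\sigma$, let $q$ be their common minimal period ($q=1$ if $F=\emptyset$), and let $O=\mathbb T\setminus F$. Suppose $\rho$ is continuous on $O$. Then $L_\gamma$ is Fredholm if and only if*

$$\operatorname*{ess\,inf}_F|1-w^{[q]}|>0\qquad\text{and}\qquad\inf_O|1-\rho^{[Nq]}|>0\ \text{ for some }N\ge1.\tag{5}$$

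*A condition over a null set is void. When (5) holds, the index is zero.*

For the system of [KR1], this answers both open questions.

**Corollary 3.** *Let $a=\operatorname{diag}(1,-1)$, with conditions (2) and period $2\pi/\omega$. Put*

$$w(t)=r_0(t-2)\,r_1(t-1)\exp\Big(-\int_0^1\big[b_{11}(x,t-2+x)+b_{22}(x,t-x)\big]dx\Big).$$

* *If $\omega/\pi$ is rational with reduced denominator $q$, then $L_\gamma$ is Fredholm if and only if $\operatorname{ess\,inf}_t\big|1-\prod_{i=0}^{q-1}w(t-2i)\big|>0$.*
* *If $\omega/\pi$ is irrational and $w$ is continuous, let $\ell\in[-\infty,\infty)$ be the mean of $\log|w|$. Then $L_\gamma$ is Fredholm if and only if either $\ell<0$, or $\ell>0$ and $w$ has no zeros.*

*The index is zero. For autonomous data, assertions 1–3 of [KR1] hold with $L^\infty$ in place of $BV$ precisely when $w^q\ne1$ in the rational case, or $|w|\ne1$ in the irrational case.*

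For general time-dependent speeds, the Fredholm alternative can fail even when the operator is Fredholm.

**Theorem 4 (every index occurs).** *Let $\gamma\in\mathbb R$ and $\kappa\in\mathbb Z$. There is a system (1) with conditions (2) such that:*

* *the speeds are real-analytic on $\overline\Omega$ and everywhere distinct, positive for $u^+$ and negative for $u^-$;*
* *$b=0$, $r_0=I$, and $r_1$ is real-analytic;*
* *$L_\gamma$ is Fredholm of index $\kappa$.*

*If $\kappa$ is even, all data can be taken real. Conversely, for real data that are smooth in time and satisfy (C), the index is always even.*

By Theorem 1, arbitrary off-diagonal coupling can be added to these examples without changing the index.

**Sources and scope.** Comparison with the decoupled system modulo compact operators goes back to Neves, Ribeiro and Lopes [NRL]. The facts about weighted shifts in Section 3 are versions of classical results [An, KL], and we include proofs. For pathologies in general algebras of weighted shifts see [Ch]. Section 4 is inspired by the ghost projections of Higson, Lafforgue and Skandalis [HLS] and by Diep's index computation for the affine group [Di].

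We work in the Sobolev scale of [KR1, KR2], not in spaces of continuous functions. We do not estimate the number of equations needed in Theorem 4.

## 2. Proof of Theorem 1

Choose a representative of $\mu$ that is Lipschitz in $t$, uniformly in $x$. Write $B=B^{\rm d}+B^{\rm o}$ for its diagonal and off-diagonal parts. Define $U(x)$ by

$$(U(x)\phi)_j(\tau_j(x,t))=c_j(x,t)\phi_j(t).$$

By Gronwall's inequality, $(x,t)\mapsto(x,\tau_j(x,t))$ is bi-Lipschitz. For data smooth in time, this map and its inverse have bounded $t$-derivatives of all positive orders. Hence $U(x)^{\pm1}$ are uniformly bounded on $H^\gamma$.

**Lemma 5.** *The map $v\mapsto Uv$ is an isomorphism of $H^1(0,1;H^\gamma)$ onto $X^\gamma$, and $(\partial_x+\mu\partial_t+B^{\rm d})Uv=U\partial_xv$.*

*Proof.* Work with one component and put $\tilde u(x,t)=u(x,\tau_j(x,t))$. The map $u\mapsto\tilde u$ is an automorphism of $W^\gamma$ and of $H^1(\Omega)$. On $H^1(\Omega)$ the chain rule gives

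$$\partial_x\tilde u=\big((\partial_x+\mu_j\partial_t)u\big)^{\sim}.$$

If $u\in X^\gamma$, its mollifications in $t$ lie in $H^1(\Omega)$. They converge to $u$ in $X^\gamma$ by Friedrichs' commutator lemma, applied for each $x$, and dominated convergence. So the identity holds for $u$, and $\tilde u\in H^1(0,1;H^\gamma)$. The converse follows by mollifying $\tilde u$ in $t$.

Finally, multiplication by $c_j^{\pm1}$ preserves $H^1(0,1;H^\gamma)$, and $\partial_xc_j=-\tilde B_{jj}c_j$. ∎

Put $M(x)=U(x)^{-1}B^{\rm o}(x)U(x)$. This is a bounded, strongly measurable family of operators on $H^\gamma$.

**Lemma 6.** *Under (C), the strong integral $K(x_0)=\int_0^{x_0}M(x)\,dx$ is compact on $H^\gamma$ for every $x_0\in[0,1]$.*

*Proof.* First let $\gamma=0$. Fix $j\ne k$, and define $\theta$ by $\tau_k(x,\theta(x,t))=\tau_j(x,t)$. The $(j,k)$ entry of $K(x_0)$ has the form

$$K_m\phi(t)=\int_0^1m(x,t)\,\phi(\theta(x,t))\,dx,\qquad|m(x,t)|\le C|b_{jk}(x,\tau_j(x,t))|.$$

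The maps $\theta(x,\cdot)$ are uniformly bi-Lipschitz. By Cauchy–Schwarz, for every bounded $m$,

$$\|K_m\|^2\le C\operatorname*{ess\,sup}_t\int_0^1|m(x,t)|^2dx.\tag{6}$$

We simplify $m$ by finite splittings and by changes that are arbitrarily small in the sense of (6).

Let $d(x,t)=(\mu_j-\mu_k)(x,\tau_j(x,t))$. This function is bounded, and Lipschitz in $t$ uniformly in $x$. By (C), we may assume that $m=0$ where $|d|<2\varepsilon$, for some $\varepsilon>0$.

Split $\mathbb T$ into finitely many arcs $I$ on which every $d(x,\cdot)$ oscillates by less than $\varepsilon/2$. Fix $t_0\in I$ and put $E^\pm=\{x:\pm d(x,t_0)\ge3\varepsilon/2\}$. Over $I$, the function $m$ vanishes outside $(E^+\cup E^-)\times I$, and $\pm d\ge\varepsilon$ on $E^\pm\times I$. The two signs are treated alike, so assume that $m$ vanishes outside $E^+\times I$.

By the Lebesgue density theorem and Egorov's theorem, there is $E'\subset E^+$, with $E^+\setminus E'$ of arbitrarily small measure, on which the density ratios of $E^+$ converge to 1 uniformly. By (6) we may assume that $m$ vanishes outside $E'\times I$. Since $d$ is bounded, there is $\delta>0$ such that

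$$\int_x^{x'}d(y,t)\,dy\ge\frac\varepsilon2(x'-x)\qquad(x,x'\in E',\ 0<x'-x<\delta,\ t\in I).$$

The curves $y\mapsto\tau_j(y,t)$ and $y\mapsto\tau_k(y,\theta(x,t))$ meet at $y=x$, so they differ by $O(|y-x|)$. Subtracting their differential equations gives

$$\begin{aligned}\tau_k(x',\theta(x',t))-\tau_k(x',\theta(x,t))&=\tau_j(x',t)-\tau_k(x',\theta(x,t))\\&=\int_x^{x'}d(y,t)\,dy+O\big((x'-x)^2\big).\end{aligned}$$

After decreasing $\delta$, we obtain $\theta(x',t)-\theta(x,t)\ge c(x'-x)$ for these $x,x',t$, with a fixed $c>0$.

Cut $E'$ into finitely many pieces of diameter less than $\delta$. On each piece, $\theta(\cdot,t)$ has a Lipschitz inverse and a range of bounded diameter, uniformly in $t\in I$. Hence $\|K_m\phi\|_{L^\infty}\le C\|\phi\|_{L^1}$. A bounded operator from $L^2(\mathbb T)$ to $L^\infty(\mathbb T)$ is Hilbert–Schmidt on $L^2(\mathbb T)$. This settles $\gamma=0$.

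If $\gamma\ne0$, then $K=K(x_0)$ is bounded on every $H^s$. Let $\Pi_N$ be the projection onto frequencies of modulus at most $N$. Interpolation gives

$$\|K(I-\Pi_N)\|_{H^\gamma\to H^\gamma}^2\le\|K(I-\Pi_N)\|_{H^0\to H^0}\,\|K\|_{H^{2\gamma}\to H^{2\gamma}}\longrightarrow0.\qquad∎$$

*Proof of Theorem 1.* By Lemma 5, $LUv=aU(\partial_xv+Mv)$. The Cauchy problem for $\partial_x+M$ is uniquely solvable by iteration. Thus $u\mapsto(Lu,u(0))$ is an isomorphism $X^\gamma\to W^\gamma\times H^\gamma$.

The propagator $Y$ satisfies $Y(x)=I-\int_0^xM(y)Y(y)\,dy$ and is Lipschitz in operator norm. Therefore $I-Y(1)$ is a norm limit of sums

$$\sum_i\big(K(x_{i+1})-K(x_i)\big)Y(x_i)$$

over partitions of $[0,1]$. By Lemma 6 it is compact.

In the coordinates $(f,\phi)=(Lu,u(0))$, the operator $\mathcal L:u\mapsto(Lu,\,Pu(0)+Qu(1))$ on $X^\gamma$ is triangular. Its diagonal entries are the identity of $W^\gamma$ and

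$$\widehat D=P+QU(1)Y(1)\quad\text{on }H^\gamma.$$

The map $u\mapsto Pu(0)+Qu(1)$ is onto $H^\gamma$. Indeed, the two traces can be prescribed freely by Lemma 5, and $PP^*+QQ^*$ is invertible on $H^\gamma$. Consequently $L_\gamma$, $\mathcal L$ and $\widehat D$ have isomorphic kernels and isomorphic cokernels. Moreover, $\widehat D$ is a compact perturbation of $P+QU(1)$.

For $\gamma=0$ we have $P+QU(1)=D_0$. For $\gamma\neq0$, let $\Lambda=(1-\partial_t^2)^{1/2}$. Smooth multipliers are unchanged modulo compact operators by conjugation with $\Lambda^\gamma$. The change-of-variables rule for principal symbols shows that $\Lambda^\gamma C_{\sigma_j}\Lambda^{-\gamma}-(\sigma_j')^\gamma C_{\sigma_j}$ is compact on $L^2$. Thus $\Lambda^\gamma\widehat D\Lambda^{-\gamma}-D_\gamma$ is compact. This proves the first assertion.

Every functional on $W^\gamma$ has the form $f\mapsto\iint\langle a^{-1}f,\psi\rangle$ with $\psi\in W^{-\gamma}$. If it annihilates the range, testing with $u\in C_c^\infty(\Omega)$ gives the adjoint equation, and hence $\psi\in X^{-\gamma}$. For a solution of that equation, Green's formula (justified by mollification in $t$) reads

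$$\iint\langle a^{-1}Lu,\psi\rangle=\langle u(1),\psi(1)\rangle-\langle u(0),\psi(0)\rangle.$$

This vanishes on $V^\gamma$ exactly when $(-\psi(0),\psi(1))$ annihilates $\ker(P\ \ Q)$. Since $(P\ \ Q)$ is surjective, this is the stated boundary condition. The range is closed, so the second assertion follows. ∎

## 3. Proofs of Theorem 2 and Corollary 3

**Lemma 7.** *Let $D=\sum_lA_lC_{g_l}$ be a finite sum, where the $A_l$ are bounded matrix functions and the $g_l$ lie in a countable amenable group of bi-Lipschitz homeomorphisms of $\mathbb T$. If $D$ is Fredholm on $L^2$, it is invertible.*

*Proof.* We use the Connes–Feldman–Weiss theorem [CFW]: the orbit relation of a nonsingular action of a countable amenable group is, off a null set, an increasing union of Borel equivalence relations $\mathcal R_N$ with finite classes.

Let $m_N(t)\in[0,2\pi)$ be the least point in the $\mathcal R_N$-class of $t$. Preimages of null sets under $m_N$ are null. By the Riemann–Lebesgue lemma, $e^{ikm_N}\to0$ weak-\* in $L^\infty$ as $k\to\infty$. Choose $k_N$ so that $z_N=e^{ik_Nm_N}\to0$ weak-\*. For each $l$ and almost every $t$, we have $z_N(g_l(t))=z_N(t)$ for all large $N$.

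Suppose $D\phi=0$ and $\|\phi\|=1$. Then the $z_N\phi$ are unit vectors tending weakly to zero, and by dominated convergence

$$D(z_N\phi)=\sum_l(z_N\circ g_l-z_N)A_lC_{g_l}\phi\longrightarrow0.$$

This is impossible for a Fredholm operator. So $\ker D=0$. The same argument applies to $D^*$, which has the same form. ∎

*Proof of Theorem 2(a).* The first assertion follows from Theorem 1 and Lemma 7. If $a$ is independent of $t$, the $\sigma_j$ are rotations, so they commute and $D_\gamma=D_0$. As $\gamma$ increases, the kernel can only shrink and the adjoint kernel can only grow. Their dimensions are finite and equal, so both are constant. ∎

*Proof of Theorem 2(b).* On the Fourier mode $e^{ist}$, the operator $D_\gamma$ acts by the matrix in (4). These matrices are uniformly bounded. They therefore have uniformly bounded inverses exactly when (4) holds. Apply (a). ∎

*Proof of Theorem 2(c).* With $S_j=w_j(\sigma_j')^\gamma C_{\sigma_j}$, we have

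$$D_\gamma(\phi_1,\phi_2)=(\phi_1-r_0\phi_2,\ S_2\phi_2-r_1S_1\phi_1).$$

Up to invertible factors this is $I\oplus(I-S)$, where

$$S=S_2^{-1}r_1S_1r_0=w(\sigma')^\gamma C_\sigma.$$

By Theorem 1 and Lemma 7 for the cyclic group, $L_\gamma$ is Fredholm exactly when $I-S$ is invertible, and the index is then zero. Both $L^2(F)$ and $L^2(O)$ are invariant under $S$.

On $F$ we have $(\sigma^q)'=1$ a.e. Choosing a Borel fundamental domain identifies $I-S$ on $L^2(F)$ with multiplication by a bounded $q\times q$ matrix of determinant $1-w^{[q]}$. This gives the first condition in (5).

On $L^2(O)$ we use the identity

$$\|S^N\phi\|=\|(\rho^{[N]}\circ\sigma^{-N})\phi\|,\tag{7}$$

which is a change of variables.

Suppose the second condition in (5) holds. Each component of the open set $O$ is invariant under $\sigma^q$. By continuity, $O$ splits into two unions of components, on which $\rho^{[Nq]}\le1-\delta$ and $\rho^{[Nq]}\ge1+\delta$ respectively. On the first, $S^{Nq}$ has norm less than 1. On the second, it has an inverse of norm less than 1. So $I-S^{Nq}$ is invertible on $L^2(O)$, and hence so is its commuting factor $I-S$.

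Conversely, suppose $I-S$ is invertible on $L^2(O)$. For a dense set of $\lambda$ on the unit circle there is a measurable unimodular $z$ on $O$ with $z\circ\sigma=\lambda z$:

* If $F=\emptyset$, take $z=e^{ikh}$, where $h$ is Poincaré's semiconjugacy to an irrational rotation.
* If $F\ne\emptyset$, then $\mathbb Z$ acts freely on $O$ with a Borel fundamental domain $\Delta$, consisting of one half-open arc for each cycle of components. Take $z=\lambda^k$ on $\sigma^k\Delta$.

Since $\bar zSz=\lambda S$, the spectrum of $S$ on $L^2(O)$ is rotation invariant. It therefore misses the unit circle. Let $Z_-$ and $Z_+$ be the spectral subspaces for the inside and the outside of the circle. Then

$$Z_-=\{\phi:S^N\phi\to0\},\qquad Z_+^\perp=\{\phi:S^{*N}\phi\to0\}.$$

Both spaces are invariant under multiplication by bounded functions. Hence $Z_\pm=L^2(E_\pm)$ for a measurable partition $O=E_-\sqcup E_+$.

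For all large $N$ we have $\|S^N\phi\|\le\frac12\|\phi\|$ on $Z_-$ and $\|S^N\phi\|\ge2\|\phi\|$ on $Z_+$. By (7), $\rho^{[N]}\notin(\frac12,2)$ almost everywhere on $O$, and by continuity everywhere on $O$. This gives the second condition in (5). ∎

*Proof of Corollary 3.* Condition (C) is automatic. We have $\sigma(t)=t-2$ and $\rho=|w|$, with $w$ as stated. In the rational case $O=\emptyset$, and Theorem 2(c) applies directly.

In the irrational case, (5) says that for some $N$ either $|w|^{[N]}<1$ everywhere or $|w|^{[N]}>1$ everywhere. Integrating the logarithm gives the stated alternatives. For the converse, recall that ergodic averages of continuous functions under an irrational rotation converge uniformly. Apply this to $\log(|w|+\varepsilon)$ with small $\varepsilon$ in the first alternative, and to $\log|w|$ in the second.

For autonomous data this proves assertion 2 and the necessity of the condition. If $B^{\rm o}=0$, then $\widehat D$ is the Fourier multiplier in (4), which gives assertion 1. Assertion 3 follows from Theorem 1, because by Theorem 2(a) the adjoint solutions lie in every $X^s$. ∎

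## 4. Weighted shift operators of nonzero index

This section is independent of the preceding ones and has its own notation.

**Proposition 8.** *For every $\kappa\in\mathbb Z$ there are $d,p\ge1$, orientation-preserving real-analytic diffeomorphisms $g_1,\dots,g_p$ of $\mathbb T$, and $d\times d$ matrix trigonometric polynomials $A_1,\dots,A_p$, such that*

$$I+\sum_{l=1}^pA_lC_{g_l}$$

*is Fredholm of index $\kappa$ on $L^2(\mathbb T;\mathbb C^d)$.*

We first construct an operator of index $\kappa$ on the representation generated by $\eta$. A spectral gap allows us to approximate the projection onto that representation by finite sums of translations. We then transfer the result to the circle.

Two elementary facts are used repeatedly. The Fredholm property and the index are stable under small perturbations in norm. Also, for bounded operators $X,Y$ between two spaces,

$$I+XY\ \text{ and }\ I+YX\ \text{ have isomorphic kernels and isomorphic cokernels.}\tag{8}$$

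### 4.1 Automorphic input

Write $e(x)=e^{2\pi ix}$, $\chi_{12}=\left(\frac{12}{\cdot}\right)$, and $z=x+iy\in\mathbb H$. The Dedekind eta function is

$$\eta(z)=\sum_{m\ge1}\chi_{12}(m)e^{i\xi_mz},\qquad\xi_m=\pi m^2/12.$$

Let $G$ be the metaplectic double cover of $SL_2(\mathbb R)$. Its elements are pairs $(g,\varphi)$, where $\varphi$ is holomorphic on $\mathbb H$ and $\varphi(z)^2=g_{21}z+g_{22}$. The product is

$$(g_1,\varphi_1)(g_2,\varphi_2)=(g_1g_2,(\varphi_1\circ g_2)\varphi_2).$$

Let $\Gamma$ be the preimage of $SL_2(\mathbb Z)$. The relation $\eta(\delta z)=\nu(\delta,\varphi)\varphi(z)\eta(z)$ defines a unitary character $\nu$ of $\Gamma$. Put

$$\mathcal H=\Big\{F:G\to\mathbb C\ :\ F(\delta g)=\nu(\delta)F(g)\ \ (\delta\in\Gamma),\ \int_{\Gamma\backslash G}|F|^2<\infty\Big\}.$$

The group $G$ acts unitarily on $\mathcal H$ by right translations $R(g)$.

Let $p_z\in G$ be the upper triangular element acting by $\zeta\mapsto y\zeta+x$, with $\varphi=y^{-1/4}$. These elements form the affine group $\mathcal A$. For $\theta\in\mathbb R/4\pi\mathbb Z$, let $k_\theta$ be the element fixing $i$ with $\varphi(i)=e^{-i\theta/2}$. Every element of $G$ can be written uniquely as $p_zk_\theta$, and also uniquely as $k_\theta p_z$. The centre $Z$ is generated by $k_\pi$, and $\nu(k_\pi)=i$.

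A vector $F$ has *weight* $k$ if $R(k_\theta)F=e^{ik\theta}F$. Only weights $k\in\frac12+2\mathbb Z$ occur. Such a vector is determined by the function

$$F(p_z)=\sum_{n\equiv1\ (24)}c(n,y)\,e(nx/24).$$

We use the Hecke operator $T=T_{5^2}$ for the eta multiplier ([AA, §2.6], [Du, §4]):

$$TF(g)=\frac15\Big[\sum_{j=0}^{24}e\big(\tfrac{-j}{24}\big)F(p_{(j+i)/25}\,g)-\sum_{j=1}^4e\big(\tfrac{-5j}{24}\big)\big(\tfrac j5\big)F(p_{j/5+i}\,g)+F(p_{25i}\,g)\Big].$$

This is the double coset operator of $\operatorname{diag}(1/5,5)$, so the formula is the same in every weight. It is bounded and self-adjoint on $\mathcal H$ and commutes with $R$. On Fourier coefficients it acts by

$$c(n,y)\longmapsto5\,c(25n,y/25)-5^{-1/2}\big(\tfrac n5\big)c(n,y)+5^{-1}c(n/25,25y).\tag{9}$$

We rely on the following known results.

**(F1) Discreteness** (see [AA, §2]). The cusp is not singular for $\nu$. Hence in each weight the Laplacian $\Delta_k=y^2(\partial_x^2+\partial_y^2)-iky\partial_x$ has discrete spectrum of finite multiplicity, and $\mathcal H$ is an orthogonal sum of irreducible representations with finite multiplicities. The weights of each summand form an interval in $\frac12+2\mathbb Z$, and the weight vectors are linked by the Maass raising and lowering operators. Lowest and highest weight vectors come from holomorphic and antiholomorphic cusp forms. In weight $\frac12$, the eigenspace of $-\Delta_{1/2}$ for $3/16$ is spanned by $y^{1/4}\eta$.

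**(F2) Holomorphic forms.** For $\ell\ge2$, the Shimura lifts map $S_{\ell+1/2}(576,\chi_{12})$ Hecke-equivariantly to cusp forms of weight $2\ell$, and a nonzero form has some nonzero lift ([Sh]; see [Du, Lemma 3.1]). By Deligne's bound [De], the eigenvalues on this space of the operator

$$\alpha(n)\longmapsto\alpha(25n)-\big(\tfrac n5\big)5^{\ell-1}\alpha(n)+5^{2\ell-1}\alpha(n/25)\tag{10}$$

on Fourier coefficients therefore have modulus at most $2\cdot5^{\ell-1/2}$.

**(F3) Maass forms** (Ahlgren–Andersen [AA, §5]; see [Du, Theorem 4.1]). Let $f$ be a Maass cusp form of weight $\frac12$ and multiplier $\nu$, with eigenvalue different from $3/16$ and Fourier–Whittaker coefficients $\alpha(n)$. For each positive squarefree $t\equiv1\pmod{24}$, there is an even Maass cusp form $S_tf$ of weight zero on $\Gamma_0(6)$ whose coefficients $\beta_t(m)$ satisfy

$$\sum_{m\ge1}\beta_t(m)m^{-s}=L\big(s+1,(\tfrac t\cdot)\big)\sum_{m\ge1}\chi_{12}(m)\alpha(tm^2)m^{1/2-s}.$$

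Moreover $T_5S_tf=-S_tTf$. By Kim–Sarnak [KS], the eigenvalues of the normalized operator $T_5$ on weight-zero cusp forms on $\Gamma_0(6)$ have modulus at most $\lambda_1:=5^{7/64}+5^{-7/64}$.

### 4.2 The representation generated by η

For $z\in\mathbb H$ put $v_z(g,\varphi)=\eta(gz)/\varphi(z)$. The function $v_i$ is a bounded element of $\mathcal H$ of weight $\frac12$, and $v_z=y^{-1/4}R(p_z)v_i$. So the span of the $v_z$ is $G$-invariant. Let $\mathcal H_\eta$ be its closure, and let $\Theta$ be the orthogonal projection onto $\mathcal H_\eta$.

Formula (9), applied to $y^{1/4}\eta$, shows that

$$T=\lambda_0:=-(5^{1/2}+5^{-1/2})\quad\text{on }\mathcal H_\eta.$$

**Lemma 9.** *On $\mathcal H_\eta^\perp$ we have $\|T\|\le\lambda_1<|\lambda_0|$. Consequently $(T/\lambda_0)^N\to\Theta$ in operator norm.*

*Proof.* By (F1), $\mathcal H_\eta^\perp$ is an orthogonal sum of irreducible representations on each of which $T$ is a scalar. We bound that scalar.

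Suppose the summand has lowest weight $k$ or highest weight $-k$. The extreme vector is then $y^{k/2}f$ with $f=\eta h$, or $y^{k/2}\bar f$ with $f=\eta^{23}h$, where $h$ is a holomorphic modular form on $SL_2(\mathbb Z)$. Multiples of $\eta$ by constants are excluded, so $k=\ell+\frac12$ with $\ell\ge2$. We have $f(24z)\in S_{\ell+1/2}(576,\chi_{12})$, and (9) becomes $5^{1/2-\ell}$ times (10). By (F2), the scalar has modulus at most $2\le\lambda_1$.

Otherwise the summand contains nonzero vectors $f_k$ of all weights $k\in\frac12+2\mathbb Z$, with $-\Delta_kf_k=\lambda f_k$ for a fixed $\lambda\neq3/16$. By (F3), it suffices to show that $f_{1/2}$ has a nonzero coefficient of positive index, since then some $S_tf_{1/2}$ is nonzero.

Suppose it has none. The raising operators act on each Fourier mode separately, so every $f_k$ with $k>0$ has only modes $n\le-23$. With $\xi=\pi|n|/12>1$, the coefficient $c=c(n,\cdot)$ of $f_k$ decays exponentially and satisfies

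$$-c''+(\xi^2+k\xi/y-\lambda/y^2)\,c=0.$$

Fix a smooth real cutoff $\zeta(y)$, equal to 0 for $y\le\frac14$ and to 1 for $y\ge\frac12$. Multiply the equation by $\zeta^2\bar c$, integrate, and use

$$-\operatorname{Re}\int c''\zeta^2\bar c=\int|(\zeta c)'|^2-\int\zeta'^2|c|^2.$$

Summing over $n$ gives

$$\Big(\frac k4-\lambda\Big)\int_0^\infty\!\!\int_0^1\zeta^2|f_k|^2\,\frac{dx\,dy}{y^2}\le\int_{1/4}^{1/2}\!\int_0^1\zeta'^2|f_k|^2\,dx\,dy.$$

The integral on the left is at least the squared Petersson norm of $f_k$, since the region where $\zeta=1$ contains a fundamental domain. The right side is at most a constant times that squared norm, with the constant independent of $k$, since the rectangle is compact. This is a contradiction for large $k$. ∎

For $Y>1$, let $\mathbf 1_Y$ denote multiplication by the indicator of the image of $\{p_zk_\theta:y>Y\}$ in $\Gamma\backslash G$.

**Lemma 10.** *The representation of $\mathcal A$ on $\mathcal H_\eta$ is unitarily equivalent to*

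$$(\pi(p_z)\phi)(\xi)=e^{ix\xi}\phi(y\xi)\quad\text{on }L^2(\mathbb R_+,d\xi/\xi).$$

*Moreover, $\|\mathbf 1_Y\Theta\|\le CY^{-1/2}$.*

*Proof.* Put $\phi_z(\xi)=\xi^{1/4}e^{iz\xi}$. These functions span a dense subspace, by uniqueness of the Laplace transform. Both $\|\phi_z\|^2$ and $\|v_z\|^2$ are constant multiples of $y^{-1/2}$.

The kernels $\langle\phi_z,\phi_{z'}\rangle$ and $\langle v_z,v_{z'}\rangle$ are holomorphic in $z$ and antiholomorphic in $z'$. They are proportional on the diagonal, hence everywhere. So $\phi_z\mapsto v_z$ extends to a constant multiple $\mathcal U$ of a unitary map onto $\mathcal H_\eta$. It intertwines the two actions, because

$$\pi(p_z)\phi_{z'}=y^{1/4}\phi_{x+yz'},\qquad R(p_z)v_{z'}=y^{1/4}v_{x+yz'}.$$

Let $F=\mathcal U\phi$, with $\phi$ in the span of the $\phi_z$. The value of $v_z$ at the identity is $\eta(z)=\sum_m\chi_{12}(m)\xi_m^{-1/4}\phi_z(\xi_m)$. By linearity and equivariance,

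$$F(p_z)=\sum_{m\ge1}\chi_{12}(m)\,\xi_m^{-1/4}e^{i\xi_mx}\phi(y\xi_m).$$

The frequencies that occur differ by multiples of $2\pi$. Parseval's identity and the bound $\sum_{\xi_m\le X}\xi_m^{1/2}\le CX$ give

$$\int_Y^\infty\!\!\int_0^1|F(p_z)|^2\frac{dx\,dy}{y^2}\le\int_0^\infty|\phi(\xi)|^2\Big(\frac1\xi\sum_{\xi_m\le\xi/Y}\xi_m^{1/2}\Big)\frac{d\xi}\xi\le\frac CY\|F\|^2.$$

Apply this to $R(k_\theta)F$, which also lies in the span of the $v_z$, and integrate over $\theta$. We obtain $\|\mathbf 1_YF\|^2\le CY^{-1}\|F\|^2$ on a dense subspace of $\mathcal H_\eta$. ∎

### 4.3 Proof of Proposition 8

**Step 1: an operator of index $\kappa$ on $\mathcal H$.** For $h\in L^1(\mathbb R^2)$ put

$$R(h)=\iint h(x,s)R(p_{x+ie^s})\,dx\,ds.$$

Then $\|R(h)\|\le\|h\|_1$, and $R(h)$ commutes with $\Theta$.

Take $h(x,s)=h_0(s)/(\pi(1+x^2))$ with $h_0\in L^1\cap L^2(\mathbb R)$. In the model of Lemma 10, with the variable $r=\log\xi$, the operator $R(h)$ on $\mathcal H_\eta$ becomes

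$$\phi\longmapsto\exp(-e^r)\int h_0(s)\phi(r+s)\,ds\quad\text{on }L^2(\mathbb R).$$

The function $\exp(-e^r)-\mathbf 1_{r<0}$ is square integrable. Replacing $\exp(-e^r)$ by $\mathbf 1_{r<0}$ therefore changes the operator by a Hilbert–Schmidt operator.

After this replacement, $I+R(h)$ is triangular on $L^2(\mathbb R_-)\oplus L^2(\mathbb R_+)$. Its diagonal entries are the Wiener–Hopf operator with symbol $1+\hat h_0$ and the identity. By Krein's theorem [Kr], a Wiener–Hopf operator with nonvanishing symbol is Fredholm, and its index is the winding number of the symbol up to a fixed sign. Choose

$$1+\hat h_0(\omega)=\Big(\frac{\omega-i}{\omega+i}\Big)^{\pm\kappa}$$

with the appropriate sign. Then $h_0$ is bounded and exponentially decaying, and $I+\Theta R(h)$ is Fredholm of index $\kappa$ on $\mathcal H$.

**Step 2: removing the projection and the cusp.** Given $Y$, there is a nonnegative $\psi\in C_c(\mathbb H)$ such that

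$$\chi(z):=\sum_{\delta\in\Gamma/Z}\psi(\delta z)^2$$

satisfies $\chi\le1$, with equality on the part $y\le Y$ of the standard fundamental domain. To construct it, start with $\psi_0\ge1$ on that compact set, form the corresponding sum $\chi_0$, and put $\psi=\psi_0/\sqrt{\max(1,\chi_0)}$. We regard $\chi$ as the multiplier $g\mapsto\chi(gi)$ on $\mathcal H$.

Let $\mathcal N=(T/\lambda_0)^NR(\tilde h)$, with $\tilde h\in C_c(\mathbb R^2)$. Then

$$\|\chi\mathcal N-\Theta R(h)\|\le\|\mathcal N-\Theta R(h)\|+\|\mathbf 1_Y\Theta\|\,\|h\|_1.$$

By Lemmas 9 and 10, the right side is arbitrarily small when $N$ and $Y$ are large and $\tilde h$ is close to $h$ in $L^1$. Fix these choices so that $I+\chi\mathcal N$ is Fredholm of index $\kappa$.

**Step 3: unfolding.** Define $\epsilon:G\to\mathbb C$ by $\epsilon(k_\theta p_z)=e^{i\theta/2}$. It transforms under $Z$ by the character $\nu$. Hence

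$$JF(g)=\psi(gi)\,\overline{\epsilon(g)}\,F(g)$$

defines a bounded map $J:\mathcal H\to L^2(G/Z)$. With compatible Haar measures, unfolding gives

$$J^*\Phi(g)=\sum_{\delta\in\Gamma/Z}\overline{\nu(\delta)}\,\psi(\delta gi)\,\epsilon(\delta g)\,\Phi(\delta g),\qquad J^*J=\chi.$$

By (8), applied to $J^*$ and $J\mathcal N$, the operator $I+J\mathcal NJ^*$ is Fredholm of index $\kappa$ on $L^2(G/Z)$.

The operator $T^N$ is a finite linear combination of left translations. The functions $\psi$ and $\tilde h$ have compact support, and $\Gamma$ acts properly on $\mathbb H$. So only finitely many $\delta$ contribute to $J\mathcal NJ^*$. This operator is therefore a finite sum of operators

$$\Phi\longmapsto\int_{\mathcal A}m(g,q')\,\Phi(g_0gq')\,dq',\tag{11}$$

where $g_0\in G$, $m\in C_c(G/Z\times\mathcal A)$, and $dq'$ is right Haar measure.

**Step 4: passing to the circle.** Use the coordinates $(t,q)\mapsto k_{t/2}q$ to identify $\mathbb T\times\mathcal A$ with $G/Z$. Haar measure becomes $dt\,dq$, so

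$$L^2(G/Z)=L^2(\mathbb T;\mathcal E),\qquad\mathcal E=L^2(\mathcal A).$$

In $G/Z$ write $g_0k_{t/2}=k_{\sigma(t)/2}\,\beta(t)$. Here $\beta:\mathbb T\to\mathcal A$ is continuous. The map $\sigma$ is the Möbius action of $g_0$ on the projective line, so it is an orientation-preserving real-analytic diffeomorphism of $\mathbb T$.

Substitute $q''=\beta(t)qq'$ in (11). The operator becomes

$$\Phi\longmapsto\int_{\mathcal A}\mathcal K(t,q,q'')\,\Phi(\sigma(t),q'')\,dq'',\qquad\mathcal K\in C_c(\mathbb T\times\mathcal A\times\mathcal A).$$

Thus

$$I+J\mathcal NJ^*=I+\sum_{l=1}^pA_lC_{g_l},$$

where the $g_l$ are Möbius diffeomorphisms and each $t\mapsto A_l(t)$ is a norm-continuous family of Hilbert–Schmidt operators on $\mathcal E$.

Since $\mathbb T$ is compact, there is a finite-rank orthogonal projection $\Pi$ on $\mathcal E$ such that all $\Pi A_l(t)\Pi$ approximate $A_l(t)$ uniformly, as closely as we wish. Approximate these finite matrices uniformly by trigonometric polynomials. The resulting operator is still Fredholm of index $\kappa$. It is the direct sum of the identity on $L^2(\mathbb T;\ker\Pi)$ and an operator of the required form. ∎

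## 5. Proof of Theorem 4

Take the operator of Proposition 8 and put $m=dp$. Let $E:\mathbb C^d\to\mathbb C^m$ be the map $\phi\mapsto(\phi,\dots,\phi)$, and let $A=(A_1\ \cdots\ A_p)$. Let $\sigma_1,\dots,\sigma_m$ list $g_1,\dots,g_p$, each repeated $d$ times, and put $\mathbf C=\operatorname{diag}(C_{\sigma_j})$.

The operator of Proposition 8 is $I+A\mathbf CE$. By (8), $I+EA\mathbf C$ is also Fredholm of index $\kappa$.

**The speeds.** Choose lifts $s_j:\mathbb R\to\mathbb R$ of $\sigma_j^{-1}$. By adding multiples of $2\pi$, arrange that the periodic functions $s_j(t)-t$ are positive and have pairwise disjoint ranges. Put

$$\tau_j(x,t)=(1-x)t+xs_j(t),\qquad\mu_j(x,\tau_j(x,t))=s_j(t)-t\qquad(1\le j\le m).$$

Since $\partial_t\tau_j>0$ for $0\le x\le1$, this defines real-analytic functions $\mu_j$ on $\overline\Omega$. Their characteristics are the $\tau_j$, and $\tau_j(1,\cdot)^{-1}=\sigma_j$ on $\mathbb T$.

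Put $\mu_{m+j}=-2\pi j$ for $1\le j\le m$. The corresponding circle maps are the identity. The $2m$ speeds $a_j=1/\mu_j$ are real-analytic, everywhere distinct, and have the required signs.

**The boundary conditions.** Take $b=0$, $r_0=I$, and $r_1=-EA\operatorname{diag}\big((\sigma_j')^{-\gamma}\big)$. Then

$$D_\gamma(\phi^+,\phi^-)=(\phi^+-\phi^-,\ \phi^-+EA\mathbf C\phi^+).$$

Up to invertible factors this is $I\oplus(I+EA\mathbf C)$. By Theorem 1, $L_\gamma$ is Fredholm of index $\kappa$.

**Real data.** For even $\kappa$, start from an operator of index $\kappa/2$ in Proposition 8. Replace each $A_l$ by

$$\begin{pmatrix}\operatorname{Re}A_l&-\operatorname{Im}A_l\\ \operatorname{Im}A_l&\operatorname{Re}A_l\end{pmatrix}.$$

The new operator is similar to the direct sum of the old one and its complex conjugate, so it has index $\kappa$. The construction above now gives real data.

**Parity.** Suppose the data are real, smooth in time and satisfy (C), and that $L_\gamma$ is Fredholm. Let $\Pi_\pm$ be the projections onto positive and negative frequencies. They are pseudodifferential operators of order zero whose principal symbols are invariant under orientation-preserving diffeomorphisms. Hence they commute with $D_\gamma$ modulo compact operators.

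It follows that $\operatorname{ind}D_\gamma$ is the sum of the indices of the compressions of $D_\gamma$ to the ranges of $\Pi_+$ and $\Pi_-$. Complex conjugation interchanges these two compressions, so their indices are equal. By Theorem 1, $\operatorname{ind}L_\gamma$ is even. ∎

## References

[AA] S. Ahlgren, N. Andersen, *Kloosterman sums and Maass cusp forms of half integral weight for the modular group*, IMRN (2018); arXiv:1510.05191.

[An] A. B. Antonevich, *On two methods of studying the invertibility of operators in C\*-algebras induced by dynamical systems*, Mat. Sb. 124(166) (1984), 3–23.

[CFW] A. Connes, J. Feldman, B. Weiss, *An amenable equivalence relation is generated by a single transformation*, Ergodic Theory Dynam. Systems 1 (1981).

[Ch] A. V. Chistyakov, *A pathological counterexample to the non-Fredholmness conjecture in algebras of weighted shift operators*, Russian Math. (Iz. VUZ) 39:10 (1995), 73–83.

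[De] P. Deligne, *La conjecture de Weil I*, Publ. Math. IHÉS 43 (1974).

[Di] Do Ngoc Diep, *The structure of the group C\*-algebra of the group of affine transformations of the line*, Funct. Anal. Appl. 9 (1975).

[Du] A. Dunn, *Uniform bounds for sums of Kloosterman sums of half integral weight*, arXiv:1708.03003.

[HLS] N. Higson, V. Lafforgue, G. Skandalis, *Counterexamples to the Baum–Connes conjecture*, Geom. Funct. Anal. 12 (2002).

[KK] I. Kmit, R. Klyuchnyk, *Fredholm solvability of time-periodic boundary value hyperbolic problems*, J. Math. Anal. Appl. 442 (2016); arXiv:1604.04401.

[KL] V. G. Kravchenko, G. S. Litvinchuk, *Introduction to the Theory of Singular Integral Operators with Shift*, Kluwer, 1994.

[Kr] M. G. Krein, *Integral equations on a half-line with kernel depending upon the difference of the arguments*, Uspekhi Mat. Nauk 13:5 (1958).

[KR1] I. Kmit, L. Recke, *Fredholm alternative for periodic-Dirichlet problems for linear hyperbolic systems*, J. Math. Anal. Appl. 335 (2007); arXiv:math/0608461.

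[KR2] I. Kmit, L. Recke, *Fredholmness and smooth dependence for linear time-periodic hyperbolic systems*, J. Differential Equations 252 (2012); arXiv:1005.0689.

[KR3] I. Kmit, L. Recke, *Periodic solutions to dissipative hyperbolic systems. I: Fredholm solvability of linear problems*, arXiv:1108.2882.

[KR4] I. Kmit, L. Recke, *Higher regularity of time-periodic solutions to nonautonomous hyperbolic problems: away from resonances*, arXiv:2608.30658.

[KS] H. Kim, P. Sarnak, Appendix 2 to H. Kim, *Functoriality for the exterior square of GL₄ and the symmetric fourth of GL₂*, J. Amer. Math. Soc. 16 (2003).

[NRL] A. F. Neves, H. de S. Ribeiro, O. Lopes, *On the spectrum of evolution operators generated by hyperbolic systems*, J. Funct. Anal. 67 (1986).

[Sh] G. Shimura, *On modular forms of half integral weight*, Ann. of Math. 97 (1973).
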